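\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\title[Harmonic metrics and Atiyah's question]{Harmonic metrics, holomorphic connections, and Atiyah's question for small fundamental groups}
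\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atiyah asked whether a vector bundle with a holomorphic connection over a compact K\"ahler manifold admits a flat one. We study this question when every linear image of the fundamental group is virtually solvable, which includes the simply connected case. We answer it affirmatively in rank at most three on all such projective manifolds, and in every rank on all such K\"ahler surfaces which are not of general type. We also settle it, in every rank, for simply connected surfaces with a pencil of genus two. The proofs apply harmonic metrics to the Higgs field of a destabilizing subsheaf. The case of rank at least four on an arbitrary surface of general type is not resolved.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A holomorphic connection on a vector bundle $E$ over a compact K\"ahler manifold $X$ forces the real Chern classes of $E$ to vanish, just as a flat connection does. This led Atiyah to ask whether $E$ must carry a flat holomorphic connection \cite{At}. For simply connected $X$ the question takes a concrete form:
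\begin{equation}\label{eq:question}
\textit{is every bundle with a holomorphic connection trivial?}
\end{equation}
The answer to Atiyah's question is affirmative when $E$ is slope semistable, by the work of Simpson \cite{Si92} (see \cite{NZ,De} for K\"ahler manifolds and \cite{BS} for principal bundles). Semistability has been established by Biswas under positivity hypotheses on the tangent bundle \cite{Bi96,Bi98}, and by Biswas and Dumitrescu on Calabi-Yau manifolds \cite{BD19,BD}. On rationally connected manifolds $E$ is trivial \cite{BdS}. These results use either that $\Omega^1_X$ has no subsheaves of positive degree, or that $X$ is covered by rational curves. They do not apply when the canonical class is nef and non-zero. To our knowledge, \eqref{eq:question} was open already for elliptic surfaces of Kodaira dimension one.

Our approach resembles an idea of Garcia-Fernandez and Gonzalez Molina \cite{GG}, developed for the Hull-Strominger system. They consider a holomorphic bundle with a non-unitary connection $D$ such that $F_D \wedge \omega^{n-1} = 0$. A subsheaf which is not preserved by $D$ may prevent the bundle from being polystable. They therefore test stability only on invariant subsheaves, record the non-unitary part of $D$ as a Higgs field, and replace Hermitian-Einstein metrics by harmonic metrics. A holomorphic connection satisfies their equation for every K\"ahler form. As in \cite{GG}, the resulting Higgs field is not holomorphic in general. However, the failure of $D$ to preserve a destabilizing subsheaf $F$ is measured by a holomorphic Higgs field on $F \oplus E/F$, which is integrable whatever the curvature of $D$. We show that harmonic metrics for the stable factors of this Higgs sheaf produce large representations of $\pi_1(X)$.

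Call a group \emph{small} if all its complex linear images are virtually solvable. Our main result, Theorem \ref{thm:nef}, states that on a K\"ahler surface with small fundamental group it is enough to check the semistability of $E$ for a single non-zero \emph{nef} class. The class may have self-intersection zero, and in that case the hypothesis on $\pi_1(X)$ cannot be dropped (Remark \ref{rem:sharp}). Together with a direct argument in low rank, this gives an affirmative answer to Atiyah's question, and hence to \eqref{eq:question}, in the following cases, always assuming that $\pi_1(X)$ is small:
\begin{enumerate}
\item $X$ is projective or a K\"ahler surface, and $E$ has rank at most three (Theorem \ref{thm:rank});
\item $X$ is a K\"ahler surface which is not of general type, or which contains infinitely many curves of geometric genus at most one (Theorem \ref{thm:surfaces});
\item $X$ is a simply connected surface with a pencil of genus two (Proposition \ref{prop:genus2});
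\item $X$ is projective and fibres over a curve with Calabi-Yau or rationally connected general fibre (Proposition \ref{prop:fibration}).
\end{enumerate}
There is no restriction on the rank in (2), (3) and (4).

We fall short of a complete answer to \eqref{eq:question}. What remains, for surfaces, is the case of rank at least four on a surface of general type which is algebraically hyperbolic away from finitely many curves. Section \ref{sec:limit} explains why our method stops there.

Several ingredients are borrowed. The passage from a filtered bundle with connection to a graded Higgs sheaf is due to Simpson, for flat connections \cite{Si10}, and the harmonic metrics we use are those of \cite{Si88}. The rank two case of (1) follows quickly from \cite{Si88} and may be known to experts. Lemma \ref{lem:sff}(2) is the argument of Bott's vanishing theorem. Corollary \ref{cor:divisor} is in the spirit of the Lefschetz-type theorems for local systems of Lasell and Ramachandran \cite{LR}. Harmonic metrics for non-flat connections are constructed in \cite{PSZ,WZ}, but we do not need these results. The recent examples of Ren \cite{Ren} and of Hu and Zhang \cite{HZ} concern, respectively, connections with curvature of type $(1,1)$ and non-K\"ahler manifolds.

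\section{Holomorphic connections and slope stability}\label{sec:slope}

\subsection{Numerical flatness}\label{sec:nflat}

Let $X$ be a compact connected K\"ahler manifold and let $E$ be a holomorphic vector bundle of rank $r$ over $X$. A \emph{holomorphic connection} is a connection $D$ with $D^{0,1} = \dbar_E$ whose curvature $F_D$ has type $(2,0)$. Its existence implies that $c_k(E) = 0 \in H^{2k}(X,\RR)$ for all $k > 0$ \cite{At}. All Chern classes below are real.

We say that $E$ is \emph{numerically flat} if it has a filtration by holomorphic subbundles with Hermitian flat quotients. Such a bundle is semistable for every K\"ahler class, and its pull-back to any smooth projective curve is semistable. We will use the following converse.

\begin{theorem}[\cite{Si92,NZ,De}]\label{thm:Simpson}
Let $E$ be a holomorphic vector bundle over a compact K\"ahler manifold with $c_1(E) = 0$ and $c_2(E) = 0$. If $E$ is slope semistable for some K\"ahler class, then $E$ is numerically flat and admits a flat holomorphic connection.
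\end{theorem}

Thus, to answer Atiyah's question for $E$ it suffices to prove that $E$ is numerically flat. If $X$ is simply connected, it then follows that $E$ is trivial. So is $D$, since $X$ has no non-zero holomorphic one-forms.

\begin{definition}\label{def:small}
A group $\Gamma$ is \emph{small} if the image of every homomorphism $\Gamma \to GL(N,\mathbb{C})$, for every $N$, is virtually solvable.
\end{definition}

Finite groups and virtually solvable groups are small. By the Tits alternative, so is any finitely generated group with no free subgroup of rank two. Fundamental groups of special manifolds in the sense of Campana are small as well \cite{Ca}.

Our results in higher dimensions will be reduced to surfaces.

\begin{lemma}\label{lem:Lefschetz}
Let $X$ be projective of dimension $n \geqslant 3$, let $A$ be a very ample divisor, and let $E$ admit a holomorphic connection. Let $S$ be a general intersection of $n-2$ members of $|A|$. Then $\pi_1(S) \cong \pi_1(X)$. If $E|_S$ is numerically flat for general $S$, then $E$ is numerically flat.
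\end{lemma}

\begin{proof}
The first claim is the Lefschetz hyperplane theorem. A subsheaf of $E$ of positive $A$-degree restricts, on a general $S$, to a subsheaf of $E|_S$ of positive degree. Hence $E$ is $A$-semistable, and Theorem \ref{thm:Simpson} applies.
\end{proof}

\subsection{Subsheaves and the second fundamental form}\label{sec:sff}

In this section $X$ is a compact K\"ahler surface. A class $\eta \in H^{1,1}(X,\RR)$ is \emph{nef} if it lies in the closure of the K\"ahler cone. We write $\deg_\eta \cF = c_1(\cF) \cdot \eta$. A torsion-free sheaf $\cH$ with $\deg_\eta \cH = 0$ is \emph{$\eta$-semistable} if $\deg_\eta \cF \leqslant 0$ for all coherent subsheaves $\cF \subset \cH$. It is enough to test saturated subsheaves. By the Hodge index theorem, for a non-zero nef class $\eta$ and $\nu \in H^{1,1}(X,\RR)$ one has
\begin{equation}\label{eq:index}
\nu \cdot \eta = 0 \quad \Longrightarrow \quad \nu^2 \leqslant 0.
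\end{equation}

Let $D$ be a holomorphic connection on $E$, and let $F \subset E$ be a saturated subsheaf. Then $F$ is locally free, and it is a subbundle away from finitely many points. Composing $D$ with the projection gives an $\cO_X$-linear map
$$
\beta_F \colon F \longrightarrow (E/F) \otimes \Omega^1_X,
$$
called the \emph{second fundamental form} of $F$.

\begin{lemma}\label{lem:sff}
With the notation above:
\begin{enumerate}
\item if $\beta_F = 0$, then $c_1(F) = 0$;
\item if $F$ is a subbundle and $\beta_F$ is, at each point, the product of a scalar one-form and a linear map, then $c_1(F)^2 = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), $D$ restricts to a holomorphic connection on $F$. For (2), choose a smooth splitting $E = F \oplus E/F$ and write
$$
D = \left(\begin{array}{cc} D_1 & \gamma \\ \beta_F & D_2 \end{array}\right).
$$
The form $F_{D_1} + \gamma \wedge \beta_F$ is a block of $F_D$, and hence it has type $(2,0)$. Therefore $\tr F_{D_1}$ is the sum of a $(2,0)$-form and $- \tr (\gamma^{0,1} \wedge \beta_F)$. On a surface this gives
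$$
(\tr F_{D_1})^2 = \big(\tr (\gamma^{0,1} \wedge \beta_F)\big)^2.
$$
The right hand side vanishes, since both factors are divisible by the same one-form.
\end{proof}

We denote by $g(C)$ the genus of the normalization of an irreducible curve $C$.

\begin{lemma}\label{lem:curves}
Let $V$ be a bundle of rank $r$ with a holomorphic connection over a smooth projective curve of genus $g$. Then every subsheaf of $V$ has degree at most $2r^2 \max\{0, g-1\}$. Consequently, for every saturated subsheaf $F \subset E$ and every irreducible curve $C \subset X$,
\begin{equation}\label{eq:genusbound}
c_1(F) \cdot C \leqslant 2r^2 \max\{0, g(C)-1\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\deg V = 0$, we may assume that $V$ is not semistable. Let $\mu_1 > \dots > \mu_m$ be its Harder-Narasimhan slopes. Each proper step $V_i$ of the filtration has positive degree, so it is not preserved by the connection. Its second fundamental form is then non-zero, which gives $\mu_i \leqslant \mu_{i+1} + 2g-2$. Hence $g \geqslant 2$ and $\mu_1 \leqslant \mu_1 - \mu_m \leqslant (r-1)(2g-2)$. This proves the first claim. For the second, note that $F \to E$ remains injective after pull-back to the normalization of $C$.
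\end{proof}

The last lemma of this section lets us perturb a nef class into the K\"ahler cone. Fix a K\"ahler class $\omega$. Given a nef class $\eta$, set $\omega_\epsilon = \eta + \epsilon \omega$ for $\epsilon > 0$.

\begin{lemma}\label{lem:finite}
Let $\cH$ be a torsion-free sheaf on $X$.
\begin{enumerate}
\item The subsheaves $\cF \subset \cH$ with $\deg_\omega \cF \geqslant 0$ have only finitely many first Chern classes.
\item If $\deg_\eta \cH = 0$ and $\cH$ is $\eta$-semistable, then for all sufficiently small $\epsilon > 0$ every subsheaf with $\deg_{\omega_\epsilon} \cF \geqslant 0$ satisfies $\deg_\eta \cF = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega = \omega_1 + \dots + \omega_m$, for K\"ahler classes $\omega_j$ which form a basis of $H^{1,1}(X,\RR)$. For each $j$, the $\omega_j$-degrees of the subsheaves of $\cH$ are bounded above. If their sum is non-negative, they are also bounded below. Hence $c_1(\cF)$ lies in a bounded subset of a lattice, and (1) follows.

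For (2), the inequalities $\deg_\eta \cF \leqslant 0 \leqslant \deg_{\omega_\epsilon} \cF$ imply $\deg_\omega \cF \geqslant 0$. Thus $c_1(\cF)$ belongs to the finite set in (1). The elements of this set with negative $\eta$-degree have negative $\omega_\epsilon$-degree for small $\epsilon$.
\end{proof}

\section{Harmonic metrics, Higgs fields, and the fundamental group}\label{sec:Higgs}

\subsection{Equality in the Bogomolov inequality}\label{sec:Bogomolov}

Let $X$ be a compact K\"ahler surface. A \emph{Higgs sheaf} is a torsion-free sheaf $\cH$ with a morphism $\theta \colon \cH \to \cH \otimes \Omega^1_X$ such that $\theta \wedge \theta = 0$. Stability of a Higgs sheaf is tested on $\theta$-invariant subsheaves. We call $\theta$ \emph{nilpotent} if $\theta(v)$ is nilpotent for every local vector field $v$.

\begin{theorem}[{\cite[Theorem 1 and Proposition 3.4]{Si88}}]\label{thm:HYM}
Let $(\cG,\theta)$ be a Higgs bundle of rank $k$ on $X$, stable with respect to a K\"ahler class. Then
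\begin{equation}\label{eq:BG}
2\, ch_2(\cG) \leqslant c_1(\cG)^2/k.
\end{equation}
If equality holds, there is a Hermitian metric $h$ on $\cG$, with Chern connection $\nabla^h$, such that $\nabla^h +\theta + \theta^{*_h}$ is projectively flat. The metric induced by $h$ is harmonic for the induced flat connection on $\End \cG$.
\end{theorem}

The fundamental group enters only through the next lemma.

\begin{lemma}\label{lem:small}
In the situation of Theorem \ref{thm:HYM}, assume that $\pi_1(X)$ is small, that $\theta$ is nilpotent, and that equality holds in \eqref{eq:BG}. Then $\theta = 0$.
\end{lemma}

\begin{proof}
The flat connection on $\End \cG$ is the sum of a unitary connection and the self-adjoint field $\Psi = \ad(\theta + \theta^{*_h})$. Since the metric is harmonic, the orthogonal complement of a flat subbundle is again flat \cite{Co}. Hence the monodromy is completely reducible, and its Zariski closure is reductive. This closure is also virtually solvable, so its identity component is a torus.

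After passing to a finite \'etale cover, the monodromy is therefore diagonalizable. Taking orthogonal complements repeatedly, we write $\End \cG$ as an orthogonal sum of flat line bundles. Both the connection and the metric are direct sums, so $\Psi$ is diagonal. Then $\ad \theta = \Psi^{1,0}$ is diagonal and nilpotent, and hence it vanishes. Thus $\theta$ is scalar and nilpotent, that is, $\theta = 0$.
\end{proof}

Let $(\cH,\theta)$ be a Higgs sheaf and fix a K\"ahler class. Refining the Harder-Narasimhan filtration of $(\cH,\theta)$ by Jordan-H\"older filtrations, we obtain $\theta$-invariant subsheaves
\begin{equation}\label{eq:filtration}
0 = \cH_0 \subset \cH_1 \subset \dots \subset \cH_m = \cH.
\end{equation}
The quotients $\cG_j = \cH_j/\cH_{j-1}$ are stable Higgs sheaves with non-increasing slopes. Let $r_j$ be the rank of $\cG_j$, and set $\nu_j = c_1(\cG_j)/r_j$.

\begin{proposition}\label{prop:key}
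Assume that $\pi_1(X)$ is small and that $\theta$ is nilpotent. If
\begin{equation}\label{eq:reverse}
\sum_j r_j \nu_j^2 \leqslant 2\, ch_2(\cH),
\end{equation}
then the maximal destabilizing subsheaf of the underlying sheaf $\cH$ is $\theta$-invariant.
\end{proposition}

\begin{proof}
Each double dual $\cG_j^{**}$ is a stable Higgs bundle with nilpotent Higgs field. By Theorem \ref{thm:HYM},
$$
2\, ch_2(\cH) = \sum_j 2\, ch_2(\cG_j) \leqslant \sum_j 2\, ch_2(\cG_j^{**}) \leqslant \sum_j r_j \nu_j^2.
$$
Hence \eqref{eq:reverse} forces equality in \eqref{eq:BG} for every $\cG_j^{**}$. By Lemma \ref{lem:small}, the Higgs field of each $\cG_j$ vanishes, so $\cG_j$ is stable as a sheaf. The quotients of the Harder-Narasimhan filtration of $(\cH,\theta)$ are then semistable as sheaves, and they have decreasing slopes. By uniqueness, this filtration is also the Harder-Narasimhan filtration of the sheaf $\cH$.
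\end{proof}

We will apply this result as follows. Let $(E,D)$ be a bundle with a holomorphic connection and let $F \subset E$ be saturated. Define
\begin{equation}\label{eq:HF}
\cH_F = F \oplus E/F, \qquad \theta = \left(\begin{array}{cc} 0 & 0 \\ \beta_F & 0 \end{array}\right).
\end{equation}
Any product of two components of $\theta$ vanishes. Hence $(\cH_F,\theta)$ is a nilpotent Higgs sheaf, \emph{whether or not $D$ is flat}. Furthermore, $c_1(\cH_F) = 0$ and $ch_2(\cH_F) = ch_2(E) = 0$.

\subsection{Semistability for a nef class}\label{sec:nef}

We can now prove our main result.

\begin{theorem}\label{thm:nef}
Let $X$ be a compact K\"ahler surface with small fundamental group, and let $E$ be a bundle with a holomorphic connection. Assume that $E$ is $\eta$-semistable for some non-zero nef class $\eta$. Then $E$ is numerically flat. In particular, it admits a flat holomorphic connection.
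\end{theorem}

\begin{proof}
Suppose that $E$ is not numerically flat. By Theorem \ref{thm:Simpson}, it is unstable for every K\"ahler class $\omega_\epsilon = \eta + \epsilon \omega$.

Let $F$ be the maximal destabilizing subsheaf for $\omega_\epsilon$, with $\epsilon$ small. By Lemma \ref{lem:finite}, $\deg_\eta F = 0$. On subsheaves of $\eta$-degree zero one has $\deg_{\omega_\epsilon} = \epsilon \deg_\omega$. Thus $F$ is the largest subsheaf of maximal $\omega$-slope among those of $\eta$-degree zero. In particular, $F$ does not depend on the small parameter $\epsilon$.

Since $E$ is $\eta$-semistable and $\deg_\eta F = 0$, both $F$ and $E/F$ are $\eta$-semistable of degree zero. So is their direct sum $\cH_F$. Decrease $\epsilon$ so that Lemma \ref{lem:finite}(2) also applies to $\cH_F$, and consider the filtration \eqref{eq:filtration} of the Higgs sheaf \eqref{eq:HF} with respect to $\omega_\epsilon$. The slopes of its quotients are non-increasing and the total degree is zero. Hence every step $\cH_j$ has non-negative $\omega_\epsilon$-degree, and therefore $\deg_\eta \cH_j = 0$. It follows that $\nu_j \cdot \eta = 0$ for all $j$. By \eqref{eq:index},
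$$
\sum_j r_j \nu_j^2 \leqslant 0 = 2\, ch_2(\cH_F).
$$

By Proposition \ref{prop:key}, the maximal destabilizing subsheaf of the sheaf $F \oplus E/F$ is $\theta$-invariant. This subsheaf is $F \oplus 0$, because all non-zero subsheaves of $E/F$ have smaller slope than $F$. Thus $\beta_F = 0$, and Lemma \ref{lem:sff} gives $c_1(F) = 0$. This contradicts $\deg_{\omega_\epsilon} F > 0$.
\end{proof}

\begin{remark}\label{rem:sharp}
The hypothesis on $\pi_1(X)$ is needed. Let $f \colon X \to B$ be a fibration over a curve of genus at least two, and let $V$ be the non-split extension of $K_B^{-1/2}$ by $K_B^{1/2}$, which is flat. Then $f^*V$ is semistable for the class of a fibre, but it is not numerically flat.
\end{remark}

\begin{corollary}\label{cor:divisor}
Let $X$ be a projective manifold of dimension at least two or a compact K\"ahler surface, with small fundamental group. Let $E$ be a bundle with a holomorphic connection, and let $Z \neq 0$ be an effective nef divisor. Assume that the pull-back of $E$ to the normalization of every irreducible curve in $Z$ is semistable. Then $E$ is numerically flat.

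If $X$ is a surface, this assumption holds whenever all components of $Z$ have geometric genus at most one.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:Lefschetz} we may assume that $X$ is a surface. Write $Z = \sum m_i C_i$. A saturated subsheaf $F \subset E$ pulls back to a subsheaf on the normalization of $C_i$, so $c_1(F) \cdot C_i \leqslant 0$. Hence $E$ is $[Z]$-semistable, and Theorem \ref{thm:nef} applies. The last claim follows from Lemma \ref{lem:curves}.
\end{proof}

\subsection{Bundles of rank at most three}\label{sec:rank}

In low rank we need no assumption on $X$ beyond the fundamental group.

\begin{theorem}\label{thm:rank}
Let $X$ be a projective manifold or a compact K\"ahler surface, with small fundamental group. Then every bundle of rank $r \leqslant 3$ with a holomorphic connection is numerically flat, and hence admits a flat holomorphic connection.
\end{theorem}

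\begin{proof}
A curve with small fundamental group has genus at most one, and Lemma \ref{lem:curves} covers this case. By Lemma \ref{lem:Lefschetz} we may therefore assume that $X$ is a surface. Suppose that $E$ is unstable for a K\"ahler class $\omega$. By Lemma \ref{lem:finite}, the \emph{degrees} of the subsheaves of $E$ attain a maximum $d > 0$.

Taking annihilators gives a degree-preserving bijection between saturated subsheaves of rank $k$ in $E$ and of rank $r-k$ in $E^*$. Since $r \leqslant 3$, after replacing $E$ by $E^*$ we may assume that $d$ is attained by a saturated subsheaf $L$ of rank one. Note that $\beta_L \neq 0$ by Lemma \ref{lem:sff}. We distinguish cases according to the stability of the Higgs sheaf $\cH_L$.

\textbf{Step 1.} Suppose that $\cH_L$ is semistable as a Higgs sheaf. Then $\nu_j \cdot \omega = 0$ for all $j$, so \eqref{eq:reverse} holds by \eqref{eq:index}. By Proposition \ref{prop:key}, the maximal destabilizing subsheaf of $L \oplus E/L$ is $\theta$-invariant. It has positive degree, because $\deg_\omega L > 0$. This is a contradiction.

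\textbf{Step 2.} There is thus a saturated $\theta$-invariant subsheaf $\cG \subset \cH_L$ of positive degree. By the maximality of $d$, every subsheaf of $E/L$ has non-positive degree. Hence $\cG$ has non-zero projection to $L$. The subsheaf $M = \cG \cap (E/L)$ is saturated in $E/L$, and so $\beta_L(L) \subset M \otimes \Omega^1_X$. In particular $M \neq 0$. Moreover,
$$
0 < \deg_\omega \cG \leqslant d + \deg_\omega M,
$$
which shows that $M \neq E/L$. Therefore $r = 3$ and $M$ has rank one. The preimage $F \subset E$ of $M$ gives a flag of saturated subsheaves with
\begin{equation}\label{eq:flag}
L \subset F \subset E, \qquad D L \subset F \otimes \Omega^1_X, \qquad \deg_\omega L > 0, \qquad \deg_\omega F > 0.
\end{equation}

\textbf{Step 3.} After finitely many blow-ups $\pi$, the saturations of $\pi^*L$ and $\pi^*F$ in $\pi^*E$ are subbundles. This changes neither the fundamental group nor the degrees with respect to $\pi^*\omega$. Choosing a K\"ahler class close to $\pi^*\omega$, we may assume that $L$ and $F$ in \eqref{eq:flag} are subbundles.

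Set $L_1 = L$, $L_2 = F/L$, $L_3 = E/F$, and let $u_1 = c_1(L)$, $u_2 = c_1(F)$. By \eqref{eq:flag}, the forms $\beta_L$ and $\beta_F$ factor through maps
$$
L_1 \to L_2 \otimes \Omega^1_X, \qquad L_2 \to L_3 \otimes \Omega^1_X.
$$
Both maps are non-zero by Lemma \ref{lem:sff}(1), and $u_1^2 = u_2^2 = 0$ by Lemma \ref{lem:sff}(2). Consequently,
$$
0 = 2\, ch_2(E) = u_1^2 + (u_2 - u_1)^2 + u_2^2 = - 2\, u_1 \cdot u_2.
$$
The line bundles $L_1 \otimes L_2^{-1}$ and $L_2 \otimes L_3^{-1}$ have classes $2u_1 - u_2$ and $2u_2 - u_1$, so both have self-intersection zero. The sum of their degrees is $(u_1 + u_2) \cdot \omega > 0$. Hence one of them, say $N$, has positive degree.

The non-zero map $N \to \Omega^1_X$ is a nilpotent Higgs field on $N \oplus \cO_X$. The only saturated invariant subsheaf of rank one is $\cO_X$, so this Higgs bundle is stable. Both sides of \eqref{eq:BG} vanish for it, since $c_1(N)^2 = 0$. This contradicts Lemma \ref{lem:small}.

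We conclude that $E$ is semistable, and Theorem \ref{thm:Simpson} finishes the proof.
\end{proof}

\subsection{Surfaces}\label{sec:surfaces}

We next combine the previous results with the classification of surfaces \cite{BHPV}.

\begin{theorem}\label{thm:surfaces}
Let $X$ be a compact K\"ahler surface with small fundamental group. Assume that $X$ carries a bundle $E$ with a holomorphic connection which is not numerically flat. Then:
\begin{enumerate}
\item $E$ has rank at least four;
\item $X$ is of general type;
\item there are a big divisor $\Lambda$ and a constant $c > 0$ such that
$$
\Lambda \cdot C \leqslant c \max\{0, g(C) - 1\}
$$
for every irreducible curve $C \subset X$. In particular, $X$ contains only finitely many curves of geometric genus at most one.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{thm:rank}.

For (2), suppose first that $X$ has Kodaira dimension $-\infty$ or $1$. Then $X$ is $\PP^2$, or it fibres over a curve with general fibre of genus at most one. Corollary \ref{cor:divisor}, applied to a line or to a general fibre, gives a contradiction.

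Suppose next that $X$ has Kodaira dimension $0$, and let $\pi \colon X \to X_0$ be its minimal model. The sheaf $E_0 = (\pi_* E)^{**}$ is locally free, and the connection extends to it by Hartogs' theorem. Since $c_1(X_0) = 0$, the bundle $E_0$ is semistable for a K\"ahler class $\omega_0$ \cite{Bi96,BD}. A subsheaf $\cF \subset E$ gives a subsheaf $(\pi_* \cF)^{**} \subset E_0$ of $\omega_0$-degree $c_1(\cF) \cdot \pi^*\omega_0$. Hence $E$ is $\pi^*\omega_0$-semistable, contradicting Theorem \ref{thm:nef}.

For (3), note that $X$ is projective by (2). Consider the convex cone in the real N\'eron-Severi space generated by the classes $c_1(F)$, for $F \subset E$ saturated. If it did not meet the open cone of big classes, we could separate the two cones by a non-zero class $\eta$. This class would be nef and $E$ would be $\eta$-semistable, which is impossible by Theorem \ref{thm:nef}. Since bigness is an open condition, there are saturated subsheaves $F_i$ and positive integers $m_i$ such that $\Lambda = \sum m_i c_1(F_i)$ is big. The inequality now follows from \eqref{eq:genusbound}.

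Finally, write $\Lambda$ as the sum of an ample and an effective $\mathbb{Q}$-divisor. Every curve with $\Lambda \cdot C \leqslant 0$ is a component of the effective part.
\end{proof}

In particular, Atiyah's question has an affirmative answer on every surface which is special in the sense of \cite{Ca}.

\section{Examples}\label{sec:examples}

\subsection{Pencils of low genus}\label{sec:pencils}

By Theorem \ref{thm:surfaces}, every bundle with a holomorphic connection on a simply connected elliptic surface is trivial. This covers the Dolgachev surfaces and the relatively minimal elliptic surfaces over $\PP^1$ with a section and geometric genus at least two. All of them have Kodaira dimension one.

Corollary \ref{cor:divisor} only requires information on a single fibre, which may be singular. This allows us to treat surfaces of general type. Observe that in the next result the general fibre does carry unstable flat bundles.

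\begin{proposition}\label{prop:genus2}
Let $X$ be a simply connected projective surface with a pencil whose general member has geometric genus two. Then every bundle with a holomorphic connection on $X$ is trivial, and so is the connection.
\end{proposition}

\begin{proof}
A bundle which becomes trivial on a blow-up is trivial. We may therefore assume that the pencil is a morphism $f \colon X \to \PP^1$. Let $f_0 \colon X_0 \to \PP^1$ be its relatively minimal model. If $f_0$ were smooth, the Euler number of $X_0$ would be $-4$, which is impossible as $b_1(X_0) = 0$. Let $Z_0$ be a singular fibre of $f_0$.

We claim that every component $C$ of $Z_0$ has $g(C) \leqslant 1$. Indeed, $C^2 \leqslant 0$ and $K_{X_0} \cdot C \leqslant K_{X_0} \cdot Z_0 = 2$. If $g(C) \geqslant 2$, adjunction forces $C$ to be smooth, with $C^2 = 0$ and $K_{X_0} \cdot C = 2$. Then $Z_0 = C$ is smooth, a contradiction.

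The corresponding fibre $Z$ of $f$ is nef, and its additional components are rational. The result follows from Corollary \ref{cor:divisor}.
\end{proof}

\subsection{Fibrations in higher dimensions}\label{sec:fibrations}

\begin{proposition}\label{prop:fibration}
Let $X$ be a projective manifold of dimension at least two with small fundamental group, and let $f \colon X \to B$ be a surjective morphism to a curve with connected fibres. Assume that a general fibre $Z$ is rationally connected, or that $c_1(Z) = 0$. Then every bundle $E$ on $X$ with a holomorphic connection is numerically flat, and hence admits a flat holomorphic connection.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:curves}, $E$ is trivial on every rational curve. If $Z$ is rationally connected, $E|_Z$ is therefore trivial \cite{BdS}. If $c_1(Z) = 0$, then $E|_Z$ is semistable \cite{Bi96,BD}, and hence numerically flat by Theorem \ref{thm:Simpson}. In both cases Corollary \ref{cor:divisor} applies to the nef divisor $Z$.
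\end{proof}

For example, \eqref{eq:question} has an affirmative answer on every simply connected projective manifold with semiample canonical bundle and Kodaira dimension one.

\subsection{Non-integrable Higgs fields}\label{sec:limit}

We finish by indicating the obstacle in rank four. The Higgs field \eqref{eq:HF} is integrable because it has only two steps. For a longer filtration, the graded field $\theta$ of a holomorphic connection need not satisfy $\theta \wedge \theta = 0$, and without this condition \eqref{eq:BG} is false.

To see this, let $X$ be a surface with ample canonical class, and consider
$$
\cG = K_X \oplus \Omega^1_X \oplus \cO_X.
$$
Let $\theta$ be given by the inclusion $K_X \subset \Omega^1_X \otimes \Omega^1_X$ and the identity $\Omega^1_X = \cO_X \otimes \Omega^1_X$. Since $\Omega^1_X$ is $K_X$-semistable, every non-zero $\theta$-invariant subsheaf of rank less than four has smaller slope than $\cG$. However,
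$$
2\, ch_2(\cG) - c_1(\cG)^2/4 = c_1(X)^2 - 2 c_2(X),
$$
which is positive when $X$ has positive signature. Thus stability of the graded object does not suffice to extend our argument. In rank three we avoided this difficulty by means of Lemma \ref{lem:sff}(2), which uses the connection itself. We do not know a substitute for it in higher rank.

\begin{question}\label{q:open}
Let $X$ be a simply connected surface of general type satisfying condition {\rm (3)} of Theorem \ref{thm:surfaces}. Is every bundle of rank at least four on $X$ with a holomorphic connection trivial?
\end{question}

By Lemma \ref{lem:Lefschetz} and Theorem \ref{thm:surfaces}, an affirmative answer would settle \eqref{eq:question} for all simply connected projective manifolds.

\end{document}
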